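\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\Oc{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\pf}{\noindent{\sl Proof:} }

\title{Monotonicity of matroid Euler characteristics\\ for nearby polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For lattice generalized permutohedra $P\subseteq Q$ and any loopless matroid $M$, we express $\chi(M,L_Q)-\chi(M,L_P)$ as a sum over the flats of $M$. The sum is subtraction-free when the supermodular functions of $P$ and $Q$ differ by at most one. In that case the Snapper polynomial of $P$ is bounded by that of $Q$, coefficient by coefficient in the binomial basis. These inequalities are predicted by the monotonicity conjecture of Eur and Larson. We do not settle the conjecture itself.
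\end{abstract}

\section*{Introduction}

Stanley showed in \cite{St} that the $h^*$-vector of a lattice polytope is monotone under inclusion. Ehrhart theory has an analogue for matroids. Larson, Li, Payne and Proudfoot \cite{LLPP} attach to a loopless matroid $M$ on a set $E$ an Euler characteristic $\chi(M,-)$, which can be evaluated on the line bundle $L_P$ of a lattice generalized permutohedron $P\subset\RR^E$. The function $k\mapsto\chi(M,L_P^k)$ is a polynomial, called the Snapper polynomial. If its degree is $d$, we write
\[
\chi(M,L_P^k)=\sum_{i=0}^d h_i^*(M,P)\binom{k+d-i}{d}=\sum_{j\geq0}c_j(M,P)\binom{k}{j}.
\]
For the Boolean matroid this is the Ehrhart polynomial of $P$.

Eur and Larson conjectured in \cite{EL} that $h^*(M,P)$ is a Macaulay vector, and that it is monotone in $P$. Eur, Fink and Larson proved the first statement in \cite{EFL}, by replacing $M$ with a Cohen--Macaulay union of strata of the permutohedral variety. This does not directly give the second statement, because the section of $L_Q\otimes L_P^{-1}$ defined by an inclusion $P\subseteq Q$ may vanish identically on those strata.

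Our goal is to compare $P$ and $Q$ without a realization of $M$ and without a degeneration. For $j\leq d$, Vandermonde's identity gives
\[
c_j(M,P)=\sum_{i\leq j}\binom{d-i}{j-i}h_i^*(M,P),
\]
so monotonicity of the $c_j$ is a weak form of monotonicity of the $h^*_i$. We prove it for every matroid, provided that $P$ is close to $Q$ in the sense of Definition \ref{def:close}. For example, the base polytopes of two matroids $N$ and $N'$ of equal rank are close whenever $0\leq\rk_{N'}-\rk_N\leq1$. This falls short of the conjecture in two ways: we restrict the pair $P\subseteq Q$, and we control the $c_j$ rather than the individual $h^*_i$.

Our results are:
\begin{itemize}
\item a formula for the difference of the $K$-classes of any two nested generalized permutohedra (Theorem \ref{thm:formula});
\item a monoid of $K$-classes on which all matroids are nonnegative, and which is stable under multiplication by each $L_P-1$ (Proposition \ref{prop:monoid});
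\item monotonicity of the $c_j$, and of their mixed versions, for close pairs and all matroids (Theorem \ref{thm:main});
\item a subtraction-free recursion for $\chi(M,L_P)$ (Corollary \ref{cor:recursion}).
\end{itemize}
The last item gives a combinatorial proof that $\chi(M,L_P)>0$. That inequality is known from \cite{EFL}, and Beck, Klivans and Ross ask for a combinatorial derivation of it in \cite[Remark 4.4]{BKR}. Our basic step, which changes a line bundle by one boundary divisor, is the recursion used in \cite{CCKR,BKR}. What we add is an order for these steps in which every term has a known sign. The examples in the last section show where the method stops.

\subsection*{Notation and Conventions}

Let $E$ be a nonempty finite set. For $x\in\RR^E$ and $S\subseteq E$ we put $x(S)=\sum_{i\in S}x_i$. All generalized permutohedra are lattice polytopes. Such a polytope $P\subset\RR^E$ is determined by the function
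\[
z_P(S)=\min_{x\in P}x(S).
\]
The functions that arise are exactly the supermodular $z:2^E\to\ZZ$ with $z(\emptyset)=0$, and $z_{P+Q}=z_P+z_Q$. We write $\delta_G$ for the function on $2^E$ that is $1$ at $G$ and $0$ elsewhere. The standard simplex $\Delta_E$ has function $\delta_E$. Its negative $\nabla_E=-\Delta_E$ has the function equal to $-1$ on every nonempty set.

For a function $z$ and a nonempty proper subset $G\subset E$, we define functions on the subsets of $G$ and of $E\smallsetminus G$ by
\[
(z|G)(S)=z(S),\qquad (z/G)(S)=z(S\cup G)-z(G).
\]
When $z=z_P$ these define generalized permutohedra $P|G$ and $P/G$. Their product is the face of $P$ on which $x(G)$ is smallest.

If $P\subseteq Q$, we call $a=z_P-z_Q$ the \textit{defect} of the inclusion. It is nonnegative, and it vanishes at $\emptyset$ and $E$.

\section{Background on permutohedral varieties and matroid Euler characteristics}

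Let $X_E$ be the permutohedral variety. Its invariant prime divisors $D_S$ are indexed by the nonempty proper subsets of $E$, and its orbit closures $V(\mathcal F)$ by the chains $\mathcal F$ of such subsets. The divisor class $\alpha=\sum_{S\ni i}D_S$ does not depend on $i\in E$. There is a standard isomorphism $D_G\cong X_G\times X_{E\smallsetminus G}$, and we denote the inclusion of $D_G$ by $\iota_G$. For $\xi\in K(X_G)$ and $\eta\in K(X_{E\smallsetminus G})$ we abbreviate
\[
\xi*\eta=(\iota_G)_*(\xi\boxtimes\eta)\in K(X_E).
\]

To any function $z:2^E\to\ZZ$ with $z(\emptyset)=0$ we attach the line bundle
\[
L_z=\Oc\Big(z(E)\alpha-\sum_{\emptyset\neq S\subsetneq E}z(S)D_S\Big),
\]
and we use the same symbol for its $K$-class. It is trivial when $z$ is modular. We write $L_P$ for $L_{z_P}$. In particular $L_{\Delta_E}=\Oc(\alpha)$.

\begin{lem}\label{lem:step}
For every nonempty proper $G\subset E$ we have $\iota_G^*L_z=L_{z|G}\boxtimes L_{z/G}$, and
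\[
L_z-L_{z+\delta_G}=L_{z|G}*L_{z/G}.
\]
\end{lem}
\pf
Adding a modular function to $z$ changes $z|G$ and $z/G$ by modular functions. So we may assume $z(G)=z(E)=0$. The divisor $D_S$ with $S\neq G$ meets $D_G$ only if $S$ and $G$ are comparable. In that case it restricts to $D_S\times X_{E\smallsetminus G}$ if $S\subset G$, and to $X_G\times D_{S\smallsetminus G}$ if $S\supset G$. This gives the first identity. The second follows because $L_{z+\delta_G}=L_z(-D_G)$.
\qed
\medskip

The classes $[\Oc_{V(\mathcal F)}]$ generate $K(X_E)$, so a linear form on $K(X_E)$ is determined by its values on them. These values are its Grothendieck weight in the sense of \cite{Sh}. The only fact that we need about the linear form $\chi(M,-)$ of \cite{LLPP} is its weight, as stated in \cite[Section 1.3]{W}:
\[
\chi(M,[\Oc_{V(\mathcal F)}])=
\begin{cases}
1&\text{if every member of $\mathcal F$ is a flat of $M$,}\\
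0&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:matroid}
Let $M$ be a loopless matroid on $E$.
\begin{enumerate}
\item If $G$ is a nonempty proper flat, then $\chi(M,\xi*\eta)=\chi(M|G,\xi)\,\chi(M/G,\eta)$. If $G$ is not a flat, then $\chi(M,-)$ vanishes on the image of $(\iota_G)_*$.
\item If $M$ has rank one, then $\chi(M,\xi)$ is the rank of $\xi$.
\item If $M$ has rank at least two, then $\chi(M,\Oc(-\alpha))=0$.
\end{enumerate}
\end{lem}
\pf
It is enough to check (1) and (2) on classes of orbit closures. For (1), the flats of $M$ below a flat $G$ are the flats of $M|G$, and those above $G$ correspond to the flats of $M/G$. For (2), a loopless matroid of rank one has no nonempty proper flats.

For (3), fix $i\in E$. Inclusion--exclusion on the normal crossings divisor $\sum_{S\ni i}D_S$ gives
\[
[\Oc(-\alpha)]=\sum_{\mathcal F}(-1)^{|\mathcal F|}[\Oc_{V(\mathcal F)}],
\]
where $\mathcal F$ runs over the chains of proper subsets containing $i$, including the empty chain. Applying $\chi(M,-)$ leaves the chains of flats. The closure of $i$ is a proper flat contained in every flat through $i$. Adding or removing it is a sign-reversing involution on these chains.
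\qed

\section{The difference formula}

It is convenient to twist every line bundle once by $-\alpha$. Put
\[
\Psi(P)=L_P(-\alpha)=L_{z_P-\delta_E}\in K(X_E).
\]
On a factor $X_G$ or $X_{E\smallsetminus G}$, the symbols $\Psi$ and $\alpha$ refer to that factor.

\begin{thm}\label{thm:formula}
Let $P\subseteq Q$ be generalized permutohedra in $\RR^E$, with defect $a$. Then
\[
\Psi(Q)-\Psi(P)=\sum_{\emptyset\neq G\subsetneq E}\ \sum_{\substack{i,j\geq0\\ i+j=a(G)-1}}
\Psi(P|G)(-j\alpha)*\Psi\big(Q/G+i\nabla_{E\smallsetminus G}\big).
\]
\end{thm}
\pf
List the nonempty proper subsets of $E$ in order of weakly increasing size. We transform $z_Q-\delta_E$ into $z_P-\delta_E$ by going through the list and adding $\delta_G$ exactly $a(G)$ times at each $G$.

Let $z$ be the current function at a moment when $\delta_G$ has been added $i$ times, where $0\leq i<a(G)$. Put $j=a(G)-1-i$. All nonempty proper subsets of $G$ have been treated, and no set strictly containing $G$ has been changed. Also
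\[
z(G)=z_Q(G)+i=z_P(G)-j-1.
\]
It follows that
\[
z|G=z_{P|G}-(j+1)\delta_G,\qquad
z/G=z_{Q/G}+i\,z_{\nabla_{E\smallsetminus G}}-\delta_{E\smallsetminus G}.
\]
By Lemma \ref{lem:step}, the difference $L_z-L_{z+\delta_G}$ is the term indexed by $(G,i,j)$. These differences add up to $\Psi(Q)-\Psi(P)$.
\qed
\medskip

The second factor of each term is always of the form $\Psi(R)$ for a generalized permutohedron $R$. The following condition asks the same of the first factor.

\begin{Defi}\label{def:close}
Let $P\subseteq Q$ have defect $a$, and let $G$ be a nonempty proper subset of $E$. We say that $P$ is \textit{close to $Q$ at $G$} if either $a(G)\leq1$, or
\[
z_P(G)+z_P(G\smallsetminus\{s,t\})-z_P(G\smallsetminus\{s\})-z_P(G\smallsetminus\{t\})\geq a(G)-1
\]
for all distinct $s,t\in G$.
\end{Defi}

The left side is the lattice length of a possibly degenerate edge of $P$. Thus a larger defect is allowed where $P$ has longer edges.

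\begin{lem}\label{lem:close}
If $P$ is close to $Q$ at $G$ and $0\leq j<a(G)$, then $\Psi(P|G)(-j\alpha)=\Psi(R)$ for a generalized permutohedron $R\subset\RR^G$.
\end{lem}
\pf
We must show that $z_{P|G}-j\delta_G$ is supermodular. This is clear for $j=0$. In general, supermodularity can be tested on the intervals of length two in $2^G$. Only the intervals with top element $G$ are affected by $j$, and for these the required inequality follows from Definition \ref{def:close}.
\qed
\medskip

Every polytope can be reached from a point by steps of defect at most one.

\begin{lem}\label{lem:slice}
Let $Q$ be a generalized permutohedron on which the coordinate $x_s$ is not constant, and let $c$ be its maximum value. Then $P=Q\cap\{x_s\leq c-1\}$ is a generalized permutohedron, and the defect of $P\subset Q$ is at most one.
\end{lem}
\pf
The edges of $Q$ are parallel to roots $e_t-e_u$. An edge that crosses the hyperplane $x_s=c-1$ therefore does so at a lattice point, and $P$ is a lattice polytope.

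Each edge of $P$ is part of an edge of $Q$, or is the section of a two-dimensional face of $Q$ by this hyperplane. The direction space of such a face is spanned by two roots, at least one of which involves $s$. If exactly one does, the section is parallel to the other. If both do, it is parallel to their sum or difference, which is a root. Hence $P$ is a generalized permutohedron.

Now fix $S$, and let $q$ be a vertex of $Q$ with $q(S)=z_Q(S)$. If $q\in P$, then $z_P(S)=z_Q(S)$. Otherwise $q_s=c$. Since $x_s$ is not constant on $Q$, it decreases along some edge at $q$. So $q-e_s+e_t\in P$ for some $t$, and $z_P(S)\leq z_Q(S)+1$.
\qed

\section{A monoid of positive classes}

\begin{Defi}
We define $C(E)\subset K(X_E)$ by induction on $|E|$. It is the additive monoid generated by $[\Oc(-\alpha)]$ and by the classes $\xi*\eta$, where $\emptyset\neq G\subsetneq E$, $\xi\in C(G)$ and $\eta\in C(E\smallsetminus G)$.
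\end{Defi}

When $E$ has one element, $X_E$ is a point and $C(E)=\ZZ_{\geq0}$.

\begin{prop}\label{prop:monoid}
Let $P\subset\RR^E$ be a generalized permutohedron and $M$ a loopless matroid on $E$.
\begin{enumerate}
\item The class $\Psi(P)-[\Oc(-\alpha)]$ lies in $C(E)$. In particular, so do $\Psi(P)$ and $1=\Psi(\Delta_E)$.
\item Multiplication by $L_P-1$, and hence by $L_P$, preserves $C(E)$.
\item We have $\chi(M,\xi)\geq0$ for all $\xi\in C(E)$.
\end{enumerate}
\end{prop}
\pf
We use induction on $|E|$. All three statements are clear when $|E|=1$.

The step in Lemma \ref{lem:slice} decreases the number of lattice points. Repeating it gives a chain $P_0\subset P_1\subset\dots\subset P_m=P$ in which $P_0$ is a point and each inclusion has defect at most one. By Theorem \ref{thm:formula}, the class $\Psi(P_{l+1})-\Psi(P_l)$ is a sum of terms $\Psi(P_l|G)*\Psi(P_{l+1}/G)$. These lie in $C(E)$ by induction. Since $\Psi(P_0)=[\Oc(-\alpha)]$, this proves (1).

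We check (2) on the generators. For $[\Oc(-\alpha)]$ it is statement (1). For the others, Lemma \ref{lem:step} and the projection formula give
\[
(L_P-1)(\xi*\eta)=\big((L_{P|G}-1)\xi\big)*\big(L_{P/G}\,\eta\big)+\xi*\big((L_{P/G}-1)\eta\big).
\]
Both terms lie in $C(E)$ by induction.

For (3), Lemma \ref{lem:matroid} shows that $\chi(M,\Oc(-\alpha))$ is $0$ or $1$. It also shows that $\chi(M,\xi*\eta)$ is zero unless $G$ is a flat. If $G$ is a flat, then $M|G$ and $M/G$ are loopless, and $\chi(M,\xi*\eta)$ is a product of two numbers that are nonnegative by induction.
\qed

\section{Monotonicity}

We can now compare Snapper polynomials. We state the result for several pairs of polytopes at once.

\begin{thm}\label{thm:main}
Let $M$ be any loopless matroid on $E$. For $l=1,\dots,m$, let $P_l\subseteq Q_l$ be generalized permutohedra in $\RR^E$. Suppose that $P_l$ is close to $Q_l$ at every proper flat of $M$ of rank at least two. Then
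\[
0\leq\chi\Big(M,\prod_{l=1}^m(L_{P_l}-1)\Big)\leq\chi\Big(M,\prod_{l=1}^m(L_{Q_l}-1)\Big).
\]
In particular, for one such pair $P\subseteq Q$ we have $0\leq c_j(M,P)\leq c_j(M,Q)$ for all $j$, and $\chi(M,L_P^k)\leq\chi(M,L_Q^k)$ for all $k\geq0$.
\end{thm}
\pf
The first inequality follows from Proposition \ref{prop:monoid}. For the second, we replace the $P_l$ by the $Q_l$ one at a time. It is then enough to show that
\[
\chi\big(M,\theta\,(L_Q-L_P)\big)\geq0,
\]
where $P\subseteq Q$ is one of the given pairs and $\theta$ is a product of classes of the form $L_R-1$, with $R$ a generalized permutohedron.

Put $\theta'=\theta L_{\Delta_E}$, so that $\theta(L_Q-L_P)=\theta'(\Psi(Q)-\Psi(P))$. Multiplication by $\theta'$ preserves $C(E)$. Let $\tau$ be the term of Theorem \ref{thm:formula} indexed by $(G,i,j)$. We show that $\chi(M,\theta'\tau)\geq0$.

If $G$ is not a flat, this number is zero by Lemma \ref{lem:matroid}(1) and the projection formula.

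If $G$ is a flat of rank at least two, then $\tau\in C(E)$ by Lemma \ref{lem:close} and Proposition \ref{prop:monoid}(1). The claim follows from Proposition \ref{prop:monoid}(3).

Suppose that $G$ is a flat of rank one. By Lemma \ref{lem:matroid}(2), the form $\chi(M|G,-)$ is unchanged when its argument is multiplied by a line bundle. So by Lemma \ref{lem:matroid}(1), we may remove the twist by $-j\alpha$ from $\tau$ without changing $\chi(M,\theta'\tau)$. After this $\tau$ lies in $C(E)$, and we conclude as before.

Finally, expanding $L_P^k=(1+(L_P-1))^k$ shows that $c_j(M,P)=\chi(M,(L_P-1)^j)$. This gives the last sentence of the theorem.
\qed
\medskip

If the Snapper polynomials of $P$ and $Q$ have the same degree $d$, then $c_1=h_1^*+d$ for both. The theorem then includes the conjectured inequality $h_1^*(M,P)\leq h_1^*(M,Q)$.

When the defect is at most one, the difference of Euler characteristics has a simple form. Write $\psi(M,P)=\chi(M,\Psi(P))$.

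\begin{cor}\label{cor:recursion}
Suppose that the defect $a$ of $P\subseteq Q$ is at most one on the flats of $M$. Then
\begin{align*}
\psi(M,Q)&=\psi(M,P)+\sum_G\psi(M|G,P|G)\,\psi(M/G,Q/G),\\
\chi(M,L_Q)&=\chi(M,L_P)+\sum_G\psi(M|G,P|G)\,\chi(M/G,L_{Q/G}),
\end{align*}
where $G$ runs over the flats with $a(G)=1$.
\end{cor}
\pf
Apply $\chi(M,-)$ to Theorem \ref{thm:formula} and use Lemma \ref{lem:matroid}(1). For the second identity, first multiply by $L_{\Delta_E}$, which restricts to $\Oc\boxtimes\Oc(\alpha)$ on $D_G$.
\qed
\medskip

If $P$ is a point, then $\chi(M,L_P)=1$, and $\psi(M,P)$ is $1$ in rank one and $0$ otherwise. With these initial values and Lemma \ref{lem:slice}, the corollary computes $\chi(M,L_Q)$ for every $M$ and $Q$ using only addition and multiplication. In particular, $\chi(M,L_Q)\geq1$.

\begin{ex}
Let $N$ and $N'$ be matroids of equal rank on $E$ with $\rk_N\leq\rk_{N'}$, and let $P\subseteq Q$ be their base polytopes. The defect is
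\[
a(G)=\rk_{N'}(E\smallsetminus G)-\rk_N(E\smallsetminus G).
\]
So Theorem \ref{thm:main} applies to every rank-preserving weak map that lowers ranks by at most one. None of $M$, $N$ and $N'$ needs to be realizable.

For instance, let $N'$ be uniform and $N$ sparse paving. Then $a(G)=1$ exactly when $E\smallsetminus G$ is a circuit-hyperplane of $N$. For such $G$ we have $P|G=\Delta_G$, and $Q/G$ is a point. Hence $\chi(M,L_Q)-\chi(M,L_P)$ is the number of circuit-hyperplanes of $N$ whose complements are flats of $M$.
\end{ex}

\begin{ex}
Without closeness, Theorem \ref{thm:formula} can have negative terms. Let $M$ be the Boolean matroid on three elements, let $Q=3\Delta_E$, and let $P$ be the point $(1,1,1)$. Then $a(G)=|G|$ for proper subsets $G$. Multiply the formula by $L_{\Delta_E}$ and apply $\chi(M,-)$. Each singleton contributes $\chi(\mathbb P^1,\Oc(3))=4$. Each pair contributes
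\[
\chi(\mathbb P^1,\Oc(-1))+\chi(\mathbb P^1,\Oc(-2))=-1.
\]
The total is $12-3=9$, which is the number of lattice points of $Q$ outside $P$.
\end{ex}

\begin{rem}
The inequalities of Theorem \ref{thm:main} extend to any pair joined by a chain of close inclusions. The pair in the last example is of this kind, but not every pair is. Let $Q$ be the base polytope of the Fano matroid, let $G$ be a line, and let $P$ be the facet $x(G)=2$. A generalized permutohedron strictly between $P$ and $Q$ would come from a connected proper weak image of the Fano matroid of rank three. There is none, because proper rank-preserving weak images of binary matroids are disconnected \cite{Lu}. Here $a(G)=2$, while the left side of the inequality in Definition \ref{def:close} is $2+0-1-1=0$. So $P$ is not close to $Q$ at $G$. To treat all inclusions by this method, one would have to cancel the negative terms of Theorem \ref{thm:formula} against the positive ones.
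\end{rem}

\end{document}
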